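\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\Diam}{\Diamond}
\newcommand{\xBox}{\Box^{-1}}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\WK}{\mathsf{WK}}
\newcommand{\IL}{\mathsf{IL}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Vars}{\mathrm{Vars}}

\title{A short proof of uniform interpolation with constructive diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of uniform interpolation}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A logic has uniform interpolation when every formula has a strongest consequence
and a weakest premise among the formulas that avoid a given variable. Van der
Giessen and Shillito recently proved this for the constructive modal logics $\CK$
and $\WK$ by Pitts' method, which rests on terminating sequent calculi and cut
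elimination. We give a short proof that works directly with the axioms. The
interpolants are defined by an explicit recursion with nine clauses, they are the
same for both logics, and they are verified in a single Kripke model. The only
background needed is Lindenbaum's lemma and the soundness of intuitionistic logic
for Kripke models. In particular, Pitts' theorem is not assumed, but is reproved
along the way.
\keywords{Uniform Interpolation \and Constructive Modal Logic \and Intuitionistic
Logic \and Kripke Models.}
\end{abstract}

\section{Introduction}

Over an intuitionistic base, $\Box$ and $\Diam$ are separate connectives, and the
classical logic $\mathsf{K}$ has several counterparts. Two of the weakest are
Constructive~$\mathsf{K}$, or $\CK$~\cite{BPR01}, and the propositional part $\WK$
of Wijesekera's logic~\cite{Wij90}. The first adds to intuitionistic propositional
logic $\IL$ the necessitation rule and the axioms $\mathrm{K}_\Box$ and
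$\mathrm{K}_\Diam$ below. The second also has~$\mathrm{N}$.
\[
\begin{array}{l@{\qquad}l}
\mathrm{K}_\Box  & \Box(\alpha\to\beta)\to(\Box\alpha\to\Box\beta)\\
\mathrm{K}_\Diam & \Box(\alpha\to\beta)\to(\Diam\alpha\to\Diam\beta)\\
\mathrm{N}       & \neg\Diam\bot
\end{array}
\]

\emph{Uniform interpolation} asks for formulas $\exists p\phi$ and $\forall p\phi$
that do not contain $p$ and behave like propositional quantifications of $\phi$.
Pitts~\cite{Pit92} constructed them for $\IL$ by recursion on proof search in a
terminating sequent calculus. B\'ilkov\'a~\cite{Bil07} carried the method over to
classical modal logics, and Iemhoff~\cite{Iem19} to intuitionistic logics
with~$\Box$. Dalmonte, Grellois and Olivetti~\cite{DGO21} found terminating calculi
for $\CK$ and $\WK$ and asked whether these logics have uniform interpolation. Van
der Giessen and Shillito~\cite{GS26} showed that they do, and checked the proof in
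Rocq. Their proof first establishes termination and the admissibility of
contraction and cut for two calculi. It then defines the interpolants by a table
with 37 rows and verifies them rule by rule. Sato's recent survey~\cite{Sat26}
records the theorem and adds Lyndon interpolation. We know of no other proof of the
theorem.

There is also a semantic route to uniform interpolation, due to
Shavrukov~\cite{Sha93} for provability logic and to Ghilardi and
Zawadowski~\cite{GZ95} and Visser~\cite{Vis96} for $\IL$; see
also~\cite{GR18,VL24} and the survey~\cite{Goo25}. It bounds the complexity of the
interpolant by a combinatorial lemma on bounded bisimulations, and does not provide
a recursive formula for it.

\paragraph{Our contributions}
We give a short, self-contained proof that $\CK$ and $\WK$ have uniform
interpolation, with explicit interpolants. It uses no sequent calculus, no
bisimulations and no completeness theorem for modal semantics. There are three
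steps.
\begin{enumerate}
\item We observe that $\CK$ is sound for certain ordinary intuitionistic Kripke
models in which the formulas $\Box\chi$ and $\Diam\chi$ count as atoms
(Section~\ref{sec:forcing}).
\item To each locally consistent set $\Delta$ of subformulas of $\phi$ we attach
two formulas $\E_\Delta$ and $\A_\Delta$ without~$p$. The pairs $(\Delta,v)$, where
$v$ is a prime theory containing $\E_\Delta$ but not $\A_\Delta$, form such a
model. Its truth lemma gives uniform interpolation for $\CK$
(Section~\ref{sec:CK}).
\item The same interpolants work for $\WK$, because $\mathrm{N}$ contains no
variables (Section~\ref{sec:WK}).
\end{enumerate}

Several ingredients have a history. A model made of pairs, with a set of
subformulas as first component, is the core of Visser's proof~\cite{Vis96}. He
selects the pairs by means of bounded bisimulations, which we replace by the two
formulas $\E_\Delta$ and $\A_\Delta$. The shape of these formulas is modelled on de
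Jongh's formulas for the nodes of finite Kripke models~\cite{Jon68,Bez06}. Our five
modal clauses are variants of rows in the table of~\cite{GS26}, whose rows for
$\Box$ go back to~\cite{Bil07,Iem19}. Treating one layer of modalities at a time is
familiar from classical coalgebraic logic~\cite{SSP17}. No result from these works
is used in the proof.

\section{Preliminaries}\label{sec:prelim}

Formulas are built from countably many variables and $\bot$ by
$\land,\lor,\to,\Box,\Diam$. As usual $\neg\alpha$ is $\alpha\to\bot$ and $\top$ is
$\neg\bot$. The empty conjunction is $\top$ and the empty disjunction is $\bot$. We
write $\Vars(\phi)$ for the set of variables of $\phi$, and call $\phi$
\emph{$p$-free} if $p\notin\Vars(\phi)$. The \emph{modal depth} of a formula is the
maximal nesting of $\Box$ and $\Diam$ in it. An \emph{atom} is a variable or a
formula of the form $\Box\chi$ or $\Diam\chi$. For a set of formulas $\Gamma$, put
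$\Box\Gamma=\{\Box\chi\mid\chi\in\Gamma\}$ and
$\xBox\Gamma=\{\chi\mid\Box\chi\in\Gamma\}$.

The logic $\CK$ is the least set of formulas that contains all instances of the
axioms of $\IL$, of $\mathrm{K}_\Box$ and of $\mathrm{K}_\Diam$, and is closed
under modus ponens and necessitation (from $\chi$ infer $\Box\chi$). The logic
$\WK$ has the further axiom $\mathrm{N}$. For either logic $L$, we write
$\Gamma\vdash_L\chi$ if $\bigwedge\Gamma_0\to\chi\in L$ for some finite
$\Gamma_0\subseteq\Gamma$. By the deduction theorem, this is the consequence
relation used in~\cite{GS26}. Without a subscript, $\vdash$ means $\vdash_\CK$.

\begin{lemma}\label{lem:rules}
If $\Gamma\vdash\chi$, then $\Box\Gamma\vdash\Box\chi$. If
$\Gamma,\delta\vdash\chi$, then $\Box\Gamma,\Diam\delta\vdash\Diam\chi$.
\end{lemma}
\begin{proof}
For the first claim, apply necessitation to a theorem
$\gamma_1\to(\cdots\to(\gamma_n\to\chi))$ with all $\gamma_i\in\Gamma$, and use
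$\mathrm{K}_\Box$ $n$ times. For the second, apply the first to
$\Gamma\vdash\delta\to\chi$ and use $\mathrm{K}_\Diam$. \qed
\end{proof}

A \emph{prime theory} is a set of formulas that is closed under $\vdash$, omits
$\bot$, and contains $\alpha$ or $\beta$ whenever it contains $\alpha\lor\beta$.
The letters $u,v$ always denote prime theories. We use Lindenbaum's lemma in the
following form.

\begin{lemma}\label{lem:prime}
We have $\Gamma\vdash\alpha\to\beta$ if and only if every prime theory containing
$\Gamma\cup\{\alpha\}$ contains $\beta$. In particular, $\alpha\to\beta\notin u$ if
and only if there is $u'\supseteq u$ with $\alpha\in u'$ and $\beta\notin u'$.
\end{lemma}
\begin{proof}
If $\Gamma,\alpha\nvdash\beta$, then a maximal superset of $\Gamma\cup\{\alpha\}$
not deriving $\beta$ is a prime theory that omits $\beta$. The converse is clear.
\qed
\end{proof}

\section{Kripke models with modal atoms}\label{sec:forcing}

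In the following models, a modal formula is evaluated by asking whether
Lemma~\ref{lem:rules} derives it in one step from the label of a world.

\begin{definition}\label{def:model}
A \emph{model} is a poset $(W,\le)$ with a set of formulas $X_w$ for each $w\in W$,
such that $w\le w'$ implies $X_w\subseteq X_{w'}$. Forcing of atoms is defined by
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
w\Vdash q         & q\in X_w,\\
w\Vdash\Box\chi   & \xBox X_w\vdash\chi,\\
w\Vdash\Diam\chi  & \xBox X_w,\delta\vdash\chi\ \text{ for some }\Diam\delta\in X_w.
\end{array}
\]
It is extended to $\bot,\land,\lor,\to$ by the usual intuitionistic clauses.
\end{definition}

Note that every atom in $X_w$ is forced at $w$.

\begin{proposition}\label{prop:sound}
Every theorem of $\CK$ is forced at every world of every model.
\end{proposition}
\begin{proof}
Forcing of atoms is preserved upwards, so a model is an intuitionistic Kripke model
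over the set of atoms. Hence all instances of the axioms of $\IL$ are forced
everywhere, and modus ponens preserves this property. If $w$ forces
$\Box(\alpha\to\beta)$, then $\xBox X_w\vdash\alpha\to\beta$. So if $w$ also forces
$\Box\alpha$, it forces $\Box\beta$, and if it also forces $\Diam\alpha$, it forces
$\Diam\beta$ with the same $\delta$. This gives $\mathrm{K}_\Box$ and
$\mathrm{K}_\Diam$. Finally, if $\chi$ is a theorem, then $\Box\chi$ is forced
everywhere by definition. \qed
\end{proof}

\section{Uniform interpolation}\label{sec:UI}

\begin{definition}\label{def:UI}
Formulas $\exists p\phi$ and $\forall p\phi$ are \emph{uniform interpolants} of
$\phi$ with respect to $p$ in a logic $L$ if they satisfy:
\begin{enumerate}
\item \emph{$p$-freeness:} their variables lie in $\Vars(\phi)\setminus\{p\}$;
\item \emph{implication:} $\vdash_L\phi\to\exists p\phi$ and
$\vdash_L\forall p\phi\to\phi$;
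\item \emph{uniformity:} for all $p$-free $\psi$, if $\vdash_L\phi\to\psi$ then
$\vdash_L\exists p\phi\to\psi$, and if $\vdash_L\psi\to\phi$ then
$\vdash_L\psi\to\forall p\phi$.
\end{enumerate}
The logic $L$ has the \emph{uniform interpolation property} if such formulas exist
for all $\phi$ and $p$.
\end{definition}

Uniformity allows side formulas. If $\eta$ has uniform interpolants, $\Pi$ is a set
of $p$-free formulas and $\chi$ is $p$-free, then
\begin{align}
\Pi\vdash_L\eta \quad&\text{implies}\quad \Pi\vdash_L\forall p\eta,
  \tag{$\forall$}\label{eq:all}\\
\Pi,\eta\vdash_L\chi \quad&\text{implies}\quad \Pi,\exists p\eta\vdash_L\chi.
  \tag{$\exists$}\label{eq:ex}
\end{align}
To see this, take for $\psi$ the formula $\bigwedge\Pi_0$, respectively
$\bigwedge\Pi_0\to\chi$, for a suitable finite $\Pi_0\subseteq\Pi$.

\begin{remark}
In~\cite{GS26} the property is also stated for sequents $\Gamma\Rightarrow\chi$.
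That version follows from Definition~\ref{def:UI}. Read an empty succedent as
$\bot$, and put $\E_p(\Gamma)=\exists p\bigwedge\Gamma$ and
$\A_p(\Gamma\Rightarrow\chi)=\forall p(\bigwedge\Gamma\to\chi)$. These formulas
have the required variables, $\Gamma\vdash_L\E_p(\Gamma)$, and
$\Gamma,\A_p(\Gamma\Rightarrow\chi)\vdash_L\chi$. If $\Pi$ is $p$-free and
$\Pi,\Gamma\vdash_L\chi$, then \eqref{eq:all} gives
$\Pi,\E_p(\Gamma)\vdash_L\A_p(\Gamma\Rightarrow\chi)$, and \eqref{eq:ex} gives
$\Pi,\E_p(\Gamma)\vdash_L\chi$ when $\chi$ is $p$-free. So the sequent version
holds for every sound and complete calculus for $L$.
\end{remark}

\subsection{Uniform interpolation for $\CK$}\label{sec:CK}

We argue by induction on modal depth. Throughout this subsection, fix $p$ and
$\phi$, and \emph{assume that uniform interpolants have been constructed for all
formulas of smaller modal depth than $\phi$}. Let $\Sigma$ be the set of
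subformulas of $\phi$.

\begin{definition}
A \emph{type} is a set $\Delta\subseteq\Sigma$ with $\bot\notin\Delta$ such that,
whenever the compound formula shown belongs to $\Sigma$:
\begin{itemize}
\item $\alpha\land\beta\in\Delta$ iff $\alpha\in\Delta$ and $\beta\in\Delta$;
\item $\alpha\lor\beta\in\Delta$ iff $\alpha\in\Delta$ or $\beta\in\Delta$;
\item if $\alpha\in\Delta$, then $\alpha\to\beta\in\Delta$ iff $\beta\in\Delta$.
\end{itemize}
\end{definition}

The letters $\Delta,\Theta$ always denote types. There are finitely many types, and
$u\cap\Sigma$ is a type for every prime theory $u$.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{|l|l|l|}
\hline
 & Conjuncts of $\E_\Delta$ & for each\\
\hline
(E1) & $q$ & variable $q\in\Delta$ with $q\ne p$\\
(E2) & $\Box\exists p\gamma$ & (one conjunct)\\
(E3) & $\Diam\exists p(\gamma\land\delta)$ & $\Diam\delta\in\Delta$\\
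(E4) & $\A_\Delta\to\bigvee\{\E_\Theta\mid\Theta\supsetneq\Delta\}$ & (one conjunct)\\
\hline\hline
 & Disjuncts of $\A_\Delta$ & for each\\
\hline
(A1) & $q$ & variable $q\in\Sigma\setminus\Delta$ with $q\ne p$\\
(A2) & $\Box\forall p(\gamma\to\chi)$ & $\Box\chi\in\Sigma\setminus\Delta$\\
(A3) & $\Diam\forall p(\gamma\to\chi)$ & $\Diam\chi\in\Sigma\setminus\Delta$\\
(A4) & $\Box\forall p(\gamma\land\delta\to\chi)$
     & $\Diam\chi\in\Sigma\setminus\Delta$ and $\Diam\delta\in\Delta$\\
(A5) & $\bigwedge\{\E_\Theta\to\A_\Theta\mid
        \Theta\supseteq\Delta,\ \alpha\in\Theta,\ \beta\notin\Theta\}$
     & $\alpha\to\beta\in\Sigma\setminus\Delta$ with $\alpha\notin\Delta$\\
\hline
\end{tabular}
\caption{The formulas $\E_\Delta$ and $\A_\Delta$. Here
$\gamma=\bigwedge\xBox\Delta$.}
\label{fig:table}
\end{figure}

\begin{definition}\label{def:EA}
For a type $\Delta$, the conjunction $\E_\Delta$ and the disjunction $\A_\Delta$
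are given by Figure~\ref{fig:table}. We put
\[
\exists p\phi:=\bigvee\{\E_\Delta\mid\phi\in\Delta\}
\qquad\text{and}\qquad
\forall p\phi:=\bigwedge\{\E_\Delta\to\A_\Delta\mid\phi\notin\Delta\}.
\]
\end{definition}

This is a legitimate recursion. Every $\Theta$ in rows (E4) and (A5) strictly
contains $\Delta$, so we can define first $\A_\Delta$ and then $\E_\Delta$,
starting from the maximal types. The quantifiers in the table are applied to
formulas of smaller modal depth than $\phi$. The one exception arises when $\phi$
has depth $0$: the only call is then $\exists p\top$ in (E2), which we read as
$\top$. No step tests provability.

We say that a prime theory $v$ \emph{matches} $\Delta$ if $\E_\Delta\in v$ and
$\A_\Delta\notin v$. Informally, the $p$-free part of $v$ is then compatible with
making exactly the subformulas in $\Delta$ true. Rows (E1)--(E3) list consequences
of $\Delta$, and rows (A1)--(A4) list formulas that would make a further subformula
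true. Row (A5) provides witnesses for the implications outside $\Delta$. Row (E4)
lets $\Delta$ grow when $v$ does.

\begin{lemma}\label{lem:match}
Let $u,v$ be prime theories and $\Delta$ a type.
\begin{enumerate}
\item $\E_\Delta\to\A_\Delta\notin v$ if and only if some $v'\supseteq v$ matches
$\Delta$.
\item If $\E_\Delta\in v$, then $v$ matches some $\Theta\supseteq\Delta$.
\item $u$ matches $u\cap\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is an instance of Lemma~\ref{lem:prime}. For item 2, take
$\Theta\supseteq\Delta$ maximal with $\E_\Theta\in v$. If $\A_\Theta\in v$, then
(E4) and primeness contradict maximality.

We prove item 3 by downward induction on $\Delta$, for all $u$ with
$u\cap\Sigma=\Delta$ at once. Let $\Gamma=\xBox\Delta$, so that
$\Box\Gamma\subseteq u$ and $\gamma=\bigwedge\Gamma$.

First we show that $u$ contains no disjunct of $\A_\Delta$, so that
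$\A_\Delta\notin u$. For (A1) this is clear. The implication property at smaller
depth and Lemma~\ref{lem:rules} give
\begin{gather*}
\Box\Gamma,\ \Box\forall p(\gamma\to\chi)\vdash\Box\chi,\qquad
\Box\Gamma,\ \Diam\forall p(\gamma\to\chi)\vdash\Diam\chi,\\
\Box\Gamma,\ \Box\forall p(\gamma\land\delta\to\chi),\ \Diam\delta\vdash\Diam\chi.
\end{gather*}
So a disjunct from (A2)--(A4) in $u$ would put a member of $\Sigma\setminus\Delta$
into $u$. For (A5), we have $\alpha\to\beta\notin u$, so some $u'\supseteq u$
contains $\alpha$ and omits $\beta$. Its type $\Theta=u'\cap\Sigma$ strictly
contains $\Delta$, as $\alpha\notin\Delta$. By induction $u'$ matches $\Theta$.
Hence $\E_\Theta\to\A_\Theta\notin u$, and this is a conjunct of the formula in
(A5).

Next we show that $u$ contains every conjunct of $\E_\Delta$. For (E1) this is
clear. For (E2) and (E3), apply Lemma~\ref{lem:rules} to
$\Gamma\vdash\exists p\gamma$ and $\Gamma,\delta\vdash\exists p(\gamma\land\delta)$.
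For (E4), by Lemma~\ref{lem:prime} it suffices to consider $u'\supseteq u$ with
$\A_\Delta\in u'$. The previous paragraph shows that $\Theta=u'\cap\Sigma$ cannot
be $\Delta$. So $\Theta\supsetneq\Delta$, and $\E_\Theta\in u'$ by induction. \qed
\end{proof}

Now let $v^-$ denote the set of $p$-free formulas in $v$, and consider the model
\[
W=\{(\Delta,v)\mid v\text{ matches }\Delta\},\qquad X_{(\Delta,v)}=\Delta\cup v^-,
\]
ordered by inclusion in both coordinates.

\begin{lemma}\label{lem:truth}
Let $w=(\Delta,v)\in W$.
\begin{enumerate}
\item[(a)] For $\mu\in\Sigma$, we have $w\Vdash\mu$ if and only if $\mu\in\Delta$.
\item[(b)] For $p$-free $\mu$, we have $w\Vdash\mu$ if and only if $\mu\in v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\mu$, for all $w$ at once, with the atoms as base cases. The
cases of $\bot,\land,\lor$ are immediate from the definitions of type and prime
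theory. Atoms in $X_w$ are forced at $w$, so for atoms only the left-to-right
directions need proof.

\smallskip\noindent\emph{Case $\mu=q$.}
Suppose $q\in\Delta\cup v^-$. If $q\in\Sigma\setminus\Delta$, then $q\in v$ and
$q\neq p$, so (A1) gives $\A_\Delta\in v$, which is impossible. This proves (a). If
$q\ne p$ and $q\in\Delta$, then $q\in v$ by (E1). This proves (b).

\smallskip\noindent\emph{Case $\mu=\Box\chi$ or $\mu=\Diam\chi$.}
Suppose $w\Vdash\mu$. Let $\gamma=\bigwedge\xBox\Delta$ and $\Pi=\xBox(v^-)$, so
that $\Pi$ is $p$-free and $\Box\Pi\subseteq v$. By Definition~\ref{def:model}, one
of the following holds:
\[
\begin{array}{r@{\quad}l@{\quad\text{and}\quad}l}
\text{(i)}   & \mu=\Box\chi  & \Pi,\gamma\vdash\chi;\\
\text{(ii)}  & \mu=\Diam\chi & \Pi,\delta,\gamma\vdash\chi
                               \ \text{ for some }\Diam\delta\in v^-;\\
\text{(iii)} & \mu=\Diam\chi & \Pi,\gamma\land\delta\vdash\chi
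                               \ \text{ for some }\Diam\delta\in\Delta.
\end{array}
\]
For (a), suppose $\mu\in\Sigma\setminus\Delta$. In the three situations
\eqref{eq:all} gives, respectively,
\[
\Pi\vdash\forall p(\gamma\to\chi),\qquad
\Pi,\delta\vdash\forall p(\gamma\to\chi),\qquad
\Pi\vdash\forall p(\gamma\land\delta\to\chi).
\]
By Lemma~\ref{lem:rules}, $v$ contains the formula in row (A2), (A3) or (A4),
respectively. This contradicts $\A_\Delta\notin v$.

For (b), $\chi$ is $p$-free, so \eqref{eq:ex} gives, respectively,
\[
\Pi,\exists p\gamma\vdash\chi,\qquad
\Pi,\exists p\gamma,\delta\vdash\chi,\qquad
\Pi,\exists p(\gamma\land\delta)\vdash\chi.
\]
The theory $v$ contains $\Box\exists p\gamma$ by (E2). In (ii) it contains
$\Diam\delta$, and in (iii) it contains $\Diam\exists p(\gamma\land\delta)$ by
(E3). So Lemma~\ref{lem:rules} gives $\mu\in v$ each time.

\smallskip\noindent\emph{Case $\mu=\alpha\to\beta$.}
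Types and prime theories are closed under modus ponens and grow along $\le$. So the
right-to-left directions follow from the induction hypothesis. We prove the
converses by contraposition.

For (a), let $\alpha\to\beta\in\Sigma\setminus\Delta$. If $\alpha\in\Delta$, then
$\beta\notin\Delta$, so $w$ forces $\alpha$ but not $\beta$. If
$\alpha\notin\Delta$, then the formula in (A5) is not in $v$. So
$\E_\Theta\to\A_\Theta\notin v$ for some $\Theta\supseteq\Delta$ with
$\alpha\in\Theta$ and $\beta\notin\Theta$. By Lemma~\ref{lem:match}(1), some
$v'\supseteq v$ matches $\Theta$. The world $(\Theta,v')\ge w$ forces $\alpha$ but
not $\beta$.

For (b), let $\alpha\to\beta\notin v$, and take $v'\supseteq v$ with $\alpha\in v'$
and $\beta\notin v'$. Since $\E_\Delta\in v'$, Lemma~\ref{lem:match}(2) gives
$\Theta\supseteq\Delta$ matched by $v'$. Again $(\Theta,v')\ge w$ forces $\alpha$
but not $\beta$. \qed
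\end{proof}

\begin{theorem}\label{thm:CK}
The logic $\CK$ has the uniform interpolation property, with the interpolants
computed by Definition~\ref{def:EA}.
\end{theorem}
\begin{proof}
We complete the induction on modal depth by checking Definition~\ref{def:UI} for
$\phi$. By Lemma~\ref{lem:prime}, an implication is provable if every prime theory
containing its antecedent contains its consequent.

\smallskip\noindent\emph{$p$-freeness.}
By downward induction on $\Delta$ and $p$-freeness at smaller depth, every formula
in Figure~\ref{fig:table} has its variables in $\Vars(\phi)\setminus\{p\}$.

\smallskip\noindent\emph{Implication.}
Let $u$ be a prime theory. It matches $\Delta=u\cap\Sigma$ by
Lemma~\ref{lem:match}(3). If $\phi\in u$, then $\E_\Delta$ is a disjunct of
$\exists p\phi$, so $\exists p\phi\in u$. If $\phi\notin u$, then
$\E_\Delta\to\A_\Delta$ is a conjunct of $\forall p\phi$ that is not in $u$, so
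$\forall p\phi\notin u$.

\smallskip\noindent\emph{Uniformity.}
Let $\psi$ be $p$-free. Suppose $\vdash\phi\to\psi$ and $\exists p\phi\in v$. Then
$\E_\Delta\in v$ for some $\Delta\ni\phi$, so $v$ matches some
$\Theta\supseteq\Delta$ by Lemma~\ref{lem:match}(2). The world $(\Theta,v)$ forces
$\phi$ by Lemma~\ref{lem:truth}(a), and hence $\psi$ by
Proposition~\ref{prop:sound}. So $\psi\in v$ by Lemma~\ref{lem:truth}(b).

Suppose next that $\vdash\psi\to\phi$ and $\psi\in v$. If $\forall p\phi\notin v$,
then by Lemma~\ref{lem:match}(1) some $v'\supseteq v$ matches a type $\Delta$ with
$\phi\notin\Delta$. By Lemma~\ref{lem:truth}, the world $(\Delta,v')$ forces $\psi$
but not $\phi$. This contradicts Proposition~\ref{prop:sound}. \qed
\end{proof}

\subsection{Uniform interpolation for $\WK$}\label{sec:WK}

No new construction is needed for $\WK$. We use the folklore observation that
axioms without variables do not affect interpolation.

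\begin{theorem}\label{thm:WK}
The logic $\WK$ has the uniform interpolation property, with the same interpolants
as $\CK$.
\end{theorem}
\begin{proof}
Let $\Xi=\{\Box^n\neg\Diam\bot\mid n\ge0\}$. We claim that $\vdash_\WK\chi$ if and
only if $\Xi\vdash\chi$. The set $\{\chi\mid\Xi\vdash\chi\}$ contains the axioms of
$\WK$ and is closed under modus ponens. It is closed under necessitation by
Lemma~\ref{lem:rules}, because $\Box\Xi\subseteq\Xi$. So it contains $\WK$. The
converse holds because $\Xi\cup\CK\subseteq\WK$.

Take $\exists p\phi$ and $\forall p\phi$ from Theorem~\ref{thm:CK}. The
$p$-freeness and implication properties carry over, as $\CK\subseteq\WK$. Let
$\psi$ be $p$-free, and note that $\Xi$ is $p$-free too. If
$\vdash_\WK\phi\to\psi$, then $\Xi,\phi\vdash\psi$, so
$\Xi,\exists p\phi\vdash\psi$ by \eqref{eq:ex}, and hence
$\vdash_\WK\exists p\phi\to\psi$. If $\vdash_\WK\psi\to\phi$, then
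$\Xi,\psi\vdash\phi$, so $\Xi,\psi\vdash\forall p\phi$ by \eqref{eq:all}, and hence
$\vdash_\WK\psi\to\forall p\phi$. \qed
\end{proof}

\section{Conclusion}

We have derived uniform interpolation for $\CK$ and $\WK$ from their axioms, using
one table and one model. The proof of Theorem~\ref{thm:WK} applies equally to any
extension of $\CK$ by variable-free axioms, such as $\Diam\top$. Deleting the
modalities from the argument leaves rows (E1), (E4), (A1) and (A5), and a proof of
Pitts' theorem for $\IL$.

As in~\cite{GS26}, the interpolants are produced by an algorithm. Our correctness
proof, however, reasons classically about prime theories and has not been
mechanised. A formalisation would make it possible to compare the output of the two
algorithms.

The induction on modal depth works because the rules in Lemma~\ref{lem:rules}
remove a modality from every formula on the way from conclusion to premise. Some
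such restriction is needed, since uniform interpolation fails for the
intuitionistic versions of $\mathsf{K4}$ and $\mathsf{S4}$ with $\Box$
alone~\cite{Gie22}. We leave open which other modal rules can be treated by
changing only Definition~\ref{def:model} and the modal rows of
Figure~\ref{fig:table}.

\end{document}
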